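\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\small

\title{\bf Volume of random projections of convex bodies\\ and the order of the affine quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize Let $\Phi_k(K)$ be the $k$-th affine quermassintegral of a convex body $K$ in $\R^n$, normalized so that it is affinely invariant and equal to $1$ for ellipsoids. Dafnis and Paouris asked whether $\Phi_k(K)$ is bounded by an absolute constant. We show that it is not, and we find the correct order for all $k$ and $n$:
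$$\max_K\Phi_k(K)\simeq\sqrt{\min\{k,\log (en/k)\}}.$$
The simplex and the cross-polytope attain this order. More generally, we compute $\Phi_k(K)$ up to absolute constants for every $1$-symmetric body. The lower bounds come from an affine isoperimetric inequality which allows one to integrate over the Grassmannian a few columns at a time. We deduce a sharp lower bound for the moments of the volume of random sections, and small ball estimates for the volume of random polytopes in which both the threshold and the exponent have the optimal order.
\end{abstract}

\section{Introduction}

Estimates for random sections and projections of a convex body $K$ in $\R^n$ are often proved by choosing a good position of $K$ and bounding its mean width. This costs a logarithm. Suppose for example that $K$ is isotropic, that is, it has volume $1$, barycenter $0$ and a scalar covariance matrix. Then the optimal bound for the mean width, due to Bizeul \cite{Biz}, is $C\sqrt{n\log n}$, while the volume radius $\vrad(K)=(|K|/|B_2^n|)^{1/n}$ is of order $\sqrt n$. Giannopoulos, Hioni and Tsolomitis \cite{GHT} bounded the radius of random proportional sections of such a body with no logarithmic loss, by integrating high moments over the Grassmannian. In this article we ask whether high moments also remove the logarithm from the volume of projections.

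\medskip

\noindent {\bf Affine quermassintegrals.} For $1\ls k\ls n-1$ set
\begin{equation}\label{eq:def}
\varphi_k(K)=\Big(\int_{G_{n,k}}\vrad(P_FK)^{-kn}\,d\nu_{n,k}(F)\Big)^{-\frac1{kn}},\qquad
\Phi_k(K)=\frac{\varphi_k(K)}{\vrad(K)}.
\end{equation}
Up to normalization these are the affine quermassintegrals of Lutwak \cite{Lut}. Grinberg \cite{Gr} proved that $\Phi_k$ is affinely invariant. Lutwak conjectured that it is minimized by ellipsoids, which means that $\Phi_k(K)\gr 1$. Paouris and Pivovarov \cite{PP1} proved this up to an absolute constant, and E.~Milman and Yehudayoff \cite{MY} proved it exactly. The reverse inequality is the subject of the following question of Dafnis and Paouris \cite{DP}, who work with the quantity $\Phi_{[k]}(K)\simeq\sqrt{n/k}\,\Phi_k(K)$.

\begin{question}\label{question}
Is there an absolute constant $C>0$ such that $\Phi_k(K)\ls C$ for every convex body $K$ in $\R^n$ and every $1\ls k\ls n-1$?
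\end{question}

For an affirmative answer it would be enough to find, in some position of $K$, a set of subspaces of measure $e^{-Ckn}$ on which $\vrad(P_FK)\ls C\vrad(K)$. The answer is affirmative at both ends of the range. For $k=1$ the statement is the Bourgain--Milman inequality \cite{BM}, and for $k=n-1$ Zhang \cite{Zh} proved that simplices are the maximizers. Dafnis and Paouris obtained the bounds $C\log n$ and $C(n/k)\sqrt{\log(en/k)}$. Chasapis and Skarmogiannis \cite{CS} confirmed the conjectured bound for several classes of random polytopes. They also gave a logarithmic bound for unconditional bodies, and left open the case of the cross-polytope $B_1^n$.

Our first main result answers Question \ref{question} in the negative and gives the correct order. Throughout, we write
$$\rho_{n,k}=\sqrt{\min\{k,\log (en/k)\}}.$$

\begin{theorem}\label{th:main}
There exist absolute constants $c,C>0$ such that, for all $1\ls k\ls n-1$:
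\begin{enumerate}
\item[{\rm (i)}] If $K$ is an $n$-dimensional simplex or cross-polytope, then $\Phi_k(K)\gr c\rho_{n,k}$.
\item[{\rm (ii)}] Every convex body $K$ in $\R^n$ satisfies $\Phi_k(K)\ls C\rho_{n,k}$.
\end{enumerate}
\end{theorem}

Thus the bound in Question \ref{question} holds for all bodies exactly when $k$ or $n/k$ stays bounded, and it fails by a factor $\sqrt{\log n}$ when $\log n\ls k\ls\sqrt n$. Moreover, simplices maximize every affine quermassintegral up to an absolute constant. We do not decide whether they are the exact maximizers.

The new part of Theorem \ref{th:main} is (i). The logarithmic bound in (ii) should be credited to the recent work of Bizeul \cite{Biz} on the mean width and of Paouris and Pathak \cite{PPa} on the ordinary quermassintegrals, which dominate the affine ones. We include a short proof in Section 4.

\medskip

\noindent {\bf Bodies with a symmetric basis.} A convex body is $1$-symmetric if it is invariant under permutations and sign changes of the coordinates. For these bodies we obtain a formula. Let $\one=(1,\ldots ,1)$ and define $g\in\R^n$ by
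\begin{equation}\label{eq:g}
g_j=\sqrt{\min\Big\{k,\ \log\frac{en}{\max\{j,k\}}\Big\}},\qquad 1\ls j\ls n.
\end{equation}

\begin{theorem}\label{th:sym}
Let $K$ be a $1$-symmetric convex body in $\R^n$ with support function $h_K$. For all $1\ls k\ls n-1$,
\begin{equation}\label{eq:sym}
\varphi_k(K)\simeq\frac{h_K(g)}{\sqrt n}\qquad\hbox{and}\qquad\Phi_k(K)\simeq\frac{h_K(g)}{h_K(\one)}.
\end{equation}
In particular, $\Phi_k(B_p^n)\simeq\min\{\sqrt q,\rho_{n,k}\}$ for all $1\ls p\ls\infty$, where $1/p+1/q=1$.
\end{theorem}

The lower bound is proved in Section 3. It says that a projection is smaller than predicted by \eqref{eq:sym} only with probability exponentially small in $kn$. Concentration inequalities do not reach this scale, and we use symmetrization instead. In a chart of the Grassmannian, \eqref{eq:def} becomes an integral of a negative power of $|TK|$ over $k\times n$ matrices $T$. When $K$ is a product of small cross-polytopes, $TK$ is a Minkowski sum, and we integrate out one summand at a time. At each step the sum of the remaining summands may be replaced by a Euclidean ball. Then only the mean width of the new summand matters, and the logarithm comes from Sudakov's inequality.

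\medskip

\noindent {\bf Random sections and random convex sets.} Section 5 contains two applications. The first is the dual form of Theorem \ref{th:main}.

\begin{theorem}\label{th:sections}
For every symmetric convex body $K$ in $\R^n$ and every $1\ls k\ls n-1$,
\begin{equation}\label{eq:sections}
\Big(\int_{G_{n,k}}\vrad(K\cap F)^{kn}\,d\nu_{n,k}(F)\Big)^{\frac1{kn}}\gr\frac{c}{\rho_{n,k}}\vrad(K).
\end{equation}
The order is attained by the isotropic cube $Q_n=[-\frac12,\frac12]^n$, which satisfies, for all $t>0$,
$$\nu_{n,k}\Big(\Big\{F:|Q_n\cap F|^{1/k}\gr \frac{t\sqrt{n/k}}{\rho_{n,k}}\Big\}\Big)\ls (C/t)^{kn}.$$
\end{theorem}

The second concerns the image of a body under a matrix with independent columns.

\begin{theorem}\label{th:small}
Let $n\gr 2k$ and let $X_1,\ldots ,X_n$ be independent random vectors in $\R^k$ with densities bounded by $1$. For every $1$-symmetric convex body $K$ in $\R^n$ and every $\varepsilon>0$,
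$${\mathbb P}\Big(\big|[X_1\cdots X_n]K\big|^{1/k}\ls\varepsilon\,\frac{h_K(g)}{\sqrt k}\Big)\ls (C\varepsilon)^{k(n-k)}.$$
In particular, $|\conv\{\pm X_1,\ldots ,\pm X_n\}|^{1/k}\ls\varepsilon\rho_{n,k}/\sqrt k$ with probability at most $(C\varepsilon)^{k(n-k)}$.
\end{theorem}

For random polytopes, Paouris and Pivovarov \cite{PP1} obtained a threshold of this order with an exponent of order $n^{1-\delta}k^{\delta}$, the constants depending on $\delta>0$. The threshold in Theorem \ref{th:small} is optimal up to an absolute constant, and no exponent larger than $k(n-k+1)$ is possible; see Remark \ref{rem:opt}.

\section{Notation and preliminaries}

We write $\|\cdot\|_2$ for the Euclidean norm, $B_p^n$ for the unit ball of $\ell_p^n$, and $|\cdot|$ for volume in the appropriate dimension. We set $\omega_k=|B_2^k|$, so that $\omega_k^{1/k}\simeq 1/\sqrt k$. The invariant probability measures on the sphere and on the Grassmannian $G_{n,k}$ are $\sigma$ and $\nu_{n,k}$, and $P_F$ is the orthogonal projection onto $F$. The volume radius of a subset of $F$ is computed in $F$. Absolute positive constants are denoted by $c,C,C_1,\ldots$ and may change between occurrences; $a\simeq b$ means $ca\ls b\ls Ca$. The decreasing rearrangement of $(|x_j|)$ is $(x_j^*)$.

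\medskip

\noindent {\bf Convex bodies.} The mean width of a compact convex set $A$ is $w(A)=\int h_A\,d\sigma$. We use the following classical inequalities, which can be found in \cite{AGM} and \cite{Sch}.
\begin{itemize}
\item Urysohn: $\vrad(A)\ls w(A)$.
\item Rogers--Shephard: $\vrad(A-A)\ls 4\vrad(A)$.
\item Blaschke--Santal\'o and Bourgain--Milman: $c\ls\vrad(A)\vrad(A^\circ)\ls 1$ if $A$ is a symmetric convex body.
\item Sudakov: if $x_1,\ldots ,x_N$ are $\varepsilon$-separated and $G$ is a standard Gaussian vector, then $\varepsilon\sqrt{\log N}\ls C\,\E\max_i\langle x_i,G\rangle$.
\end{itemize}
We also need the convexity of volume along shadow systems \cite{RS}: if $u$ is a unit vector and $(z_i)$, $(\alpha_i)$ are bounded families of points and of real numbers, then
\begin{equation}\label{eq:shadow}
t\mapsto |\conv\{z_i+t\alpha_iu\}|\quad\hbox{is a convex function.}
\end{equation}

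If $K$ is $1$-symmetric and $\one_d=e_1+\cdots+e_d$, then averaging over permutations shows that $d^{-1}h_K(\one_d)\one_d\in K$. It follows that $n^{-1}h_K(\one)B_\infty^n\subseteq K\subseteq h_K(\one)B_1^n$, and hence
\begin{equation}\label{eq:vrad-sym}
\vrad(K)\simeq h_K(\one)/\sqrt n.
\end{equation}
Finally, since $\sum_{j\ls m}\log(m/j)\ls m$, the Cauchy--Schwarz inequality gives the following: if $a_m\gr1$ and $a_j^2\ls a_m^2+\log(m/j)$ for all $j\ls m$, then
\begin{equation}\label{eq:avg}
a_1+\cdots+a_m\ls 2ma_m.
\end{equation}
This applies to the sequence $g$.

\medskip

\noindent {\bf Affine quermassintegrals.} The functional $\varphi_k$ is monotone under inclusion and translation invariant. The theorems of Grinberg \cite{Gr} and of E.~Milman and Yehudayoff \cite{MY} state that
\begin{equation}\label{eq:GMY}
\varphi_k(TK)=|\det T|^{1/n}\varphi_k(K)\quad (T\in GL(n)),\qquad \varphi_k(K)\gr\vrad(K).
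\end{equation}
We need the second fact only for the cube, and only up to a constant. The Brunn--Minkowski inequality in $F$ and the reverse Minkowski inequality for the exponent $-kn$ give
\begin{equation}\label{eq:super}
\varphi_k(K+L)\gr\varphi_k(K)+\varphi_k(L).
\end{equation}

\medskip

\noindent {\bf Random matrices.} If $T$ is a $k\times n$ matrix of rank $k$ with row space $F$, then
\begin{equation}\label{eq:TK}
|TK|=\det(TT^*)^{1/2}|P_FK|.
\end{equation}
Let $\Gamma$ be a $k\times n$ standard Gaussian matrix. Its row space has law $\nu_{n,k}$ and is independent of $\Gamma\Gamma^*$. Also, $\det(\Gamma\Gamma^*)^{1/2}$ is a product of independent variables $\chi_d$, $n-k+1\ls d\ls n$. From ${\mathbb P}(\chi_d\ls t)\ls (Ct/\sqrt d)^d$ we get $\E\chi_d^{-s}\ls\frac d{d-s}(C/\sqrt d)^s$ for $0<s<d$. Therefore,
\begin{equation}\label{eq:det}
\E\det(\Gamma\Gamma^*)^{-(n-k)/2}\ls (C/\sqrt n)^{k(n-k)}\qquad\hbox{if }n\gr 2k.
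\end{equation}

For a $k\times(n-k)$ matrix $X$ we write $T_X=[I_k\,|\,X]$, and we set $D_n=\int\det(T_XT_X^*)^{-n/2}\,dX$.

\begin{lemma}\label{lem:chart}
For every convex body $K$ in $\R^n$,
\begin{equation}\label{eq:chart}
\int_{G_{n,k}}|P_FK|^{-n}\,d\nu_{n,k}(F)=\frac1{D_n}\int |T_XK|^{-n}\,dX.
\end{equation}
Moreover, $D_m\ls n^{k(n-m)/2}D_n$ for $k<m\ls n$.
\end{lemma}

\begin{proof}
Write $\Gamma=[\Gamma_1\,|\,\Gamma_2]$ with $\Gamma_1$ square, and put $X=\Gamma_1^{-1}\Gamma_2$. Then $\Gamma$ and $T_X$ have the same row space. The density of $X$ is proportional to
$$\int|\det\Gamma_1|^{n-k}\exp\big(-\tfrac12\tr(\Gamma_1T_XT_X^*\Gamma_1^*)\big)\,d\Gamma_1={\rm const}\cdot\det(T_XT_X^*)^{-n/2},$$
as one sees by substituting $\Gamma_1(T_XT_X^*)^{-1/2}$ for $\Gamma_1$. Together with \eqref{eq:TK}, this proves \eqref{eq:chart}.

If $S$ is a positive definite $k\times k$ matrix and $s>k$, then
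$$\int_{\R^k}\det(S+xx^*)^{-s/2}dx=(\det S)^{-(s-1)/2}\int_{\R^k}(1+\|x\|_2^2)^{-s/2}dx.$$
The last integral is at least $\int e^{-s\|x\|_2^2/2}dx\gr s^{-k/2}$. Integrating out the last column of $X$ we get $D_s\gr s^{-k/2}D_{s-1}$, and the second claim follows.
\end{proof}

\noindent {\bf Log-concave measures.} The following results are used only in Lemma \ref{lem:local}. The first is the third moment bound of Bizeul \cite{Biz} and Letwin \cite{Let}, in the form stated in \cite[Section 1]{BKL}: if $Y$ is a centered log-concave random vector with identity covariance, then
\begin{equation}\label{eq:third}
\big\|\E\langle Y,u\rangle\,Y\otimes Y\big\|_{HS}^2\ls 8\|u\|_2^2\qquad\hbox{for all }u.
\end{equation}
The second is Eldan's stochastic localization \cite{El}. Started from the uniform measure on a convex body $L$, it gives a process $(\mu_t)_{t\gr0}$ of log-concave probability measures on $L$. Their barycenters $a_t$ and their positive definite covariance matrices $A_t$ satisfy
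\begin{equation}\label{eq:sl}
da_t=A_t^{1/2}dW_t,\qquad dA_t=\sum_{i=1}^nA_t^{1/2}H_iA_t^{1/2}\,dW_t^i-A_t\,dt.
\end{equation}
Here $W$ is a standard Brownian motion, and $H_i=\E Y_i\,Y\otimes Y$, where $Y=A_t^{-1/2}(X-a_t)$ and the expectation is over $X\sim\mu_t$. By \eqref{eq:third} we have $\sum_iH_i^2\ls 8I_n$.

\section{Lower bounds for the volume of random projections}

For $x=(x_1,\ldots ,x_r)\in(\R^k)^r$ we put $C(x)=\conv\{\pm x_1,\ldots ,\pm x_r\}$. Note that $x\mapsto w(C(x))$ is a norm on $\R^{kr}$.

Our first lemma is a relative of Petty's projection inequality for several vectors, studied in \cite{HLPRY} and \cite{PPT}. The method of proof, by shadow systems, goes back to Rogers and Shephard \cite{RS} and to Campi and Gronchi \cite{CG}.

\begin{lemma}\label{lem:steiner}
Let $Q$ be a convex body in $\R^k$ and let $B$ be the centered Euclidean ball of the same volume. For every $r\gr1$ and $s>0$,
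$$\int_{(\R^k)^r}|Q+C(x)|^{-s}\,dx\ls\int_{(\R^k)^r}|B+C(x)|^{-s}\,dx.$$
\end{lemma}

\begin{proof}
Denote the left hand side by $I(Q)$. Fix a unit vector $u$, and let $Q_0$ be the Steiner symmetral of $Q$ with respect to $u^\perp$. For $z\in Q_0$ let $\alpha(z)$ be the $u$-coordinate of the midpoint of $Q\cap(z+\R u)$. The sets
$$Q_t=\{z+t\alpha(z)u:z\in Q_0\},\qquad -1\ls t\ls1,$$
are convex bodies. We have $Q_1=Q$, and $Q_{-t}$ is the reflection of $Q_t$ in $u^\perp$.

Fix $y_1,\ldots ,y_r\in u^\perp$, and for $a\in\R^r$ define
$$V(t,a)=|Q_t+C(y_1+a_1u,\ldots ,y_r+a_ru)|.$$
This is the volume of the convex hull of the points $z\pm y_j+(t\alpha(z)\pm a_j)u$, where $z\in Q_0$, $j\ls r$ and the two signs agree. By \eqref{eq:shadow}, $V$ is convex along every segment in $[-1,1]\times\R^r$. Reflection in $u^\perp$ shows that $V(-t,-a)=V(t,a)$. Hence, for every $\lambda>0$, the sets $E_t=\{a:V(t,a)\ls\lambda\}$ satisfy $E_0\supseteq\frac12(E_1-E_1)$. The Brunn--Minkowski inequality gives $|E_0|\gr|E_1|$. Integrating over $\lambda$ and over $y_1,\ldots ,y_r$, we obtain $I(Q)\ls I(Q_0)$.

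Some sequence of Steiner symmetrizations of $Q$ converges to $B$. Given $\varepsilon>0$, its terms eventually contain $(1-\varepsilon)B$. Since $I$ is decreasing under inclusion,
$$I(Q)\ls I((1-\varepsilon)B)=(1-\varepsilon)^{k(r-s)}I(B).$$
Now let $\varepsilon\to0$.
\end{proof}

The next lemma is the source of the logarithm.

\begin{lemma}\label{lem:sudakov}
Let $3\ls r\ls e^k$ and $U=\{x\in(\R^k)^r:w(C(x))\ls1\}$. Then
$$|U|\ls\omega_k^r\Big(C\sqrt{\frac{k}{\log r}}\Big)^{kr}.$$
\end{lemma}

\begin{proof}
Let $x\in U$. Then $\E\max_j|\langle x_j,G\rangle|\ls\sqrt k$, and in particular $\|x_j\|_2\ls2\sqrt k$ for all $j$. Put $\varepsilon=C_1\sqrt{k/\log r}$, where $C_1\gr2$ is a large absolute constant. By Sudakov's inequality, a maximal $\varepsilon$-separated subfamily $(x_i)_{i\in J}$ has $d\ls\sqrt r$ members. So there is a map $\tau:\{1,\ldots ,r\}\to J$ which fixes the points of $J$ and satisfies $\|x_j-x_{\tau(j)}\|_2\ls\varepsilon$ for all $j$.

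For a given map $\tau$, the set of all $x\in U$ with this property has volume at most
$$\big(\omega_k(2\sqrt k)^k\big)^d\big(\omega_k\varepsilon^k\big)^{r-d}\ls\omega_k^r\varepsilon^{kr}(\log r)^{k\sqrt r/2}\ls\omega_k^r(e\varepsilon)^{kr}.$$
The number of maps $\tau$ is at most $r^r\ls e^{kr}$.
\end{proof}

Together, the two lemmas allow us to integrate out $r$ columns at once.

\begin{proposition}\label{prop:step}
Let $3\ls r\ls e^k$ and let $s>kr$ be an integer. For every convex body $Q$ in $\R^k$,
$$\int_{(\R^k)^r}|Q+C(x)|^{-s}\,dx\ls\Big(\frac{Cr\sqrt k}{s\sqrt{\log r}}\Big)^{kr}|Q|^{-(s-r)}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:steiner} we may assume that $Q=RB_2^k$. The first two terms of Steiner's formula give
$$|Q+C(x)|\gr|Q|\Big(1+\frac kR\,w(C(x))\Big).$$
For a norm on $\R^N$ with unit ball $U$ and an integer $s>N$,
$$\int_{\R^N}(1+\|x\|)^{-s}dx=|U|\,N\int_0^\infty\frac{t^{N-1}\,dt}{(1+t)^s}=|U|\binom{s-1}N^{-1}\ls|U|\Big(\frac{2N}s\Big)^N.$$
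Taking $N=kr$, we see that the integral in the statement is at most $|Q|^{-s}|U|(2rR/s)^{kr}$. It remains to use Lemma \ref{lem:sudakov} and the identity $\omega_k^rR^{kr}=|Q|^r$.
\end{proof}

Every $1$-symmetric body can be approximated from inside by Minkowski combinations of the polytopes
$$K_m=B_\infty^n\cap mB_1^n,\qquad h_{K_m}(\xi)=\xi_1^*+\cdots+\xi_m^*,\qquad 1\ls m\ls n.$$
We treat these first. Note that $K_1$ is the cross-polytope.

\begin{proposition}\label{prop:Km}
For all $1\ls m\ls n$ and $1\ls k\ls n-1$ we have $\varphi_k(K_m)\gr c\,mg_m/\sqrt n$.
\end{proposition}

\begin{proof}
Let
$$r=\Big\lfloor\min\Big\{e^k,\sqrt{n/\max\{m,k\}}\Big\}\Big\rfloor.$$
If $r\ls2$ then $g_m\ls C$, and the claim follows from $K_m\supseteq\frac mnB_\infty^n$ and \eqref{eq:GMY}. So assume that $r\gr3$. Then $\log r\simeq g_m^2$, $mr\ls n$ and $kr^2\ls n$. We may write $n=n_0+Mr$ with
$$2kr\ls n_0<3kr\ls 3n/r\ls n.$$
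Consider the product
$$P=B_\infty^{n_0}\times B_1^r\times\cdots\times B_1^r\subset\R^n,$$
with $M$ factors $B_1^r$.

Split the columns of $X$ into a $k\times(n_0-k)$ matrix $X_0$ and $M$ groups $x^{(1)},\ldots ,x^{(M)}\in(\R^k)^r$. Then
$$T_XP=T_{X_0}B_\infty^{n_0}+C(x^{(1)})+\cdots+C(x^{(M)}),$$
and the first summand has non-empty interior. We integrate $|T_XP|^{-n}$ with respect to $x^{(M)},\ldots ,x^{(1)}$, in this order. When we come to $x^{(i)}$, the integrand is the volume of the sum of the first $i+1$ summands, raised to the power $-s_i$, where $s_i=n_0+ir>kr$. So Proposition \ref{prop:step} applies at every step. Since
$$\prod_{i=1}^Ms_i^r\gr\frac{n!}{n_0!}\gr e^{-n}n^{n-n_0},$$
we obtain
$$\int|T_XP|^{-n}\,dX\ls e^{kn}\Big(\frac{Cr\sqrt k}{n\sqrt{\log r}}\Big)^{k(n-n_0)}\int|T_{X_0}B_\infty^{n_0}|^{-n_0}\,dX_0.$$
We now apply \eqref{eq:chart} in dimensions $n$ and $n_0$, and use the bounds $D_{n_0}\ls n^{k(n-n_0)/2}D_n$ and $\omega_k^{1/k}\ls C/\sqrt k$. Taking $k$-th roots we arrive at
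$$\varphi_k(P)^{-n}\ls C^n\Big(\frac r{\sqrt{n\log r}}\Big)^{n-n_0}\varphi_k(B_\infty^{n_0})^{-n_0}.$$
By \eqref{eq:GMY} we have $\varphi_k(B_\infty^{n_0})\gr c\sqrt{n_0}$, and $(n/n_0)^{n_0}\ls e^n$. Thus
\begin{equation}\label{eq:P}
\varphi_k(P)\gr c\sqrt n\,\Big(\frac{\sqrt{\log r}}r\Big)^{1-n_0/n}.
\end{equation}

Let $S$ be the diagonal map which multiplies the first $n_0$ coordinates by $m/n$ and the others by $mr/n$. Every point of $SP$ has $\ell_\infty$-norm at most $mr/n\ls1$ and $\ell_1$-norm at most $\frac mn(n_0+Mr)=m$. Hence $SP\subseteq K_m$, and \eqref{eq:GMY} and \eqref{eq:P} give
$$\varphi_k(K_m)\gr\frac mn\,r^{1-n_0/n}\varphi_k(P)\gr\frac{cm}{\sqrt n}(\log r)^{\frac12-\frac{n_0}{2n}}.$$
Finally, $(\log r)^{n_0/2n}\ls(\log r)^{3/2r}\ls C$.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem \ref{th:sym}]
Since $g$ is non-increasing, we have $h_K(g)=\langle x,g\rangle$ for some $x\in K$ with $x_1\gr\cdots\gr x_n\gr0$. Put $x_{n+1}=0$. The body $\sum_m(x_m-x_{m+1})K_m$ has support function $\xi\mapsto\sum_jx_j\xi_j^*$, so it is contained in $K$. By \eqref{eq:super}, Proposition \ref{prop:Km} and \eqref{eq:avg},
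$$\varphi_k(K)\gr\frac c{\sqrt n}\sum_{m=1}^n(x_m-x_{m+1})\,mg_m\gr\frac c{2\sqrt n}\sum_{m=1}^n(x_m-x_{m+1})\sum_{j\ls m}g_j=\frac{c\,h_K(g)}{2\sqrt n}.$$
The lower bound for $\Phi_k(K)$ follows from \eqref{eq:vrad-sym}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}(i)]
For $K=B_1^n$ we have $h_K(g)=g_1=\rho_{n,k}$ and $h_K(\one)=1$, so $\Phi_k(B_1^n)\gr c\rho_{n,k}$. For the simplex $\Delta=\conv\{0,e_1,\ldots ,e_n\}$ we have $B_1^n\subseteq\Delta-\Delta$. The Rogers--Shephard inequality in $F$ gives $\vrad(P_FB_1^n)\ls4\vrad(P_F\Delta)$ for every $F$. Since $\vrad(B_1^n)=2\vrad(\Delta)$, we get $\Phi_k(\Delta)\gr\frac12\Phi_k(B_1^n)$.
\end{proof}

\section{Upper bounds for the volume of random projections}

We begin with arbitrary bodies. The first lemma is a local form of the mean width estimates of \cite{Biz} and \cite{PPa}. The idea of comparing the martingale $a_t$ with a Gaussian vector comes from Eldan and Lehec \cite{EL} and from Bizeul and Klartag \cite{BK}.

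\begin{lemma}\label{lem:local}
Let $D$ be a symmetric convex body in $\R^n$ such that the uniform measure on $D^\circ$ has identity covariance. For every $r>0$,
$$\E h_{D\cap rB_2^n}(G)\ls C\sqrt{\log(e+nr^2)}.$$
\end{lemma}

\begin{proof}
We run the process \eqref{eq:sl} for $L=D^\circ$. Fix an integer $q\gr1$ and put $f(A)=\tr A^{-q}$. The derivative of $f$ in the direction $-A$ is $qf(A)$. Its second derivative in the direction $A^{1/2}HA^{1/2}$ is
$$q\sum_{j=0}^q\tr\big(A^{-j}HA^{-(q-j)}H\big)\ls q(q+1)\tr(A^{-q}H^2),$$
by Young's inequality in an eigenbasis of $A$. Since $\sum_iH_i^2\ls8I_n$, It\^o's formula shows that the drift of $f(A_t)$ is at most $(q+4q(q+1))f(A_t)\ls9q^2f(A_t)$. So $e^{-9q^2t}f(A_t)$ is a non-negative local supermartingale, and $\E f(A_t)\ls ne^{9q^2t}$. Let $\Pi_t$ be the spectral projection of $A_t$ for the interval $(0,1/e]$. For $t\ls\tau:=1/(18q)$ we get
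$$\E\tr\Pi_t\ls e^{-q}\,\E f(A_t)\ls ne^{-q/2}.$$

Let $W'$ be an independent Brownian motion, and put $M_t=a_t+\int_0^t\Pi_s\,dW'_s$. The quadratic variation of $M$ has derivative $A_t+\Pi_t\gr e^{-1}I_n$. Write $h=h_{D\cap rB_2^n}$ and
$$v(t,x)=\E h\big(x+\sqrt{(\tau-t)/e}\;G\big).$$
The function $v$ is convex and $r$-Lipschitz in $x$, and $\partial_tv=-\Delta v/(2e)$. Hence $v(t,M_t)$ is a submartingale. We have $h(a_\tau)\ls1$ because $a_\tau\in D^\circ$. Therefore
$$\sqrt{\tau/e}\;\E h(G)=v(0,0)\ls\E h(M_\tau)\ls1+r\sqrt{\tau ne^{-q/2}}.$$
The choice $q=\lceil2\log(e+nr^2)\rceil$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}(ii)]
Let $D=K-K$. Since $\varphi_k(K)\ls\varphi_k(D)$ and $\vrad(D)\ls4\vrad(K)$, it is enough to bound $\Phi_k(D)$. By affine invariance we may assume that $D$ is as in Lemma \ref{lem:local}. Then half of the volume of $L=D^\circ$ lies in $\sqrt{2n}B_2^n$. So $\vrad(L)\ls C\sqrt n$, and $\vrad(D)\gr c/\sqrt n$. We prove the two bounds separately.

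\smallskip

\noindent {\it The bound $C\sqrt{\ell}$, where $\ell=\log(en/k)$.} Let $N(r)$ be the least number of balls of radius $r$ with centers in $D$ that cover $D$. If $x\in D$, then $D\cap(x+2rB_2^n)\subseteq x+2(D\cap rB_2^n)$. Sudakov's inequality and Lemma \ref{lem:local} therefore give
$$\log N(r)\ls\log N(2r)+Cr^{-2}\log(e+nr^2).$$
Summing over dyadic scales we get $\log N(r)\ls Cr^{-2}\log(e+nr^2)$. For $r^2=\ell/k$ this is at most $Ck$, and so $D$ is covered by $e^{Ck}$ translates of $2(D\cap rB_2^n)$. By H\"older's and Urysohn's inequalities,
$$\varphi_k(D)\ls\int\vrad(P_FD)\,d\nu_{n,k}\ls C\int w\big(P_F(D\cap rB_2^n)\big)\,d\nu_{n,k}=C\,w(D\cap rB_2^n)\ls C\sqrt{\ell/n}.$$
The last step is Lemma \ref{lem:local} again.

\smallskip

\noindent {\it The bound $C\sqrt k$.} The Blaschke--Petkantschin formula \cite[Section 7.2]{SW} states that
$$|L|^k=p_{n,k}\int_{G_{n,k}}\int_{(L\cap F)^k}|\det(x_1,\ldots ,x_k)|^{n-k}\,dx\,d\nu_{n,k}(F),$$
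where $p_{n,k}$ depends only on $n$ and $k$. Since $\conv\{\pm x_i\}\subseteq L\cap F$, the determinant is at most
$$2^{-k}k!\,|L\cap F|\ls\big(C\sqrt k\vrad(L\cap F)\big)^k.$$
For independent uniform points of $B_2^k$, the Gram--Schmidt formula gives $\E|\det|\gr\prod_{j\ls k}c\sqrt{j/k}\gr c_1^k$. So the same identity for $B_2^n$, with Jensen's inequality, yields $\omega_n^k\gr p_{n,k}\omega_k^kc_1^{k(n-k)}$. Dividing the two estimates we get
$$\vrad(L)^{kn}\ls(C\sqrt k)^{kn}\int\vrad(L\cap F)^{kn}\,d\nu_{n,k}\ls(C\sqrt k)^{kn}\varphi_k(D)^{-kn}.$$
Here we applied the Blaschke--Santal\'o inequality to $L\cap F$, which is the polar of $P_FD$ in $F$. The Bourgain--Milman inequality now gives $\Phi_k(D)\ls C\sqrt k$.
\end{proof}

For $1$-symmetric bodies we use matrices with bounded entries.

\begin{lemma}\label{lem:cube}
Let $K$ be a $1$-symmetric convex body in $\R^n$, and let $T$ be a $k\times n$ matrix with independent entries uniformly distributed in $[-1,1]$. Then $\E\vrad(TK)\ls Ch_K(g)$.
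\end{lemma}

\begin{proof}
Put $\gamma_j=\sqrt{\min\{k,\log(en/j)\}}$ and $\ell=\log(en/k)$. We first find a $1$-symmetric body $K'$ such that
\begin{equation}\label{eq:Kprime}
K\hbox{ is covered by }e^{4k}\hbox{ translates of }K',\qquad h_{K'}(\gamma)\ls5h_K(g).
\end{equation}
If $k\ls\ell$ then $\gamma=g$, and we take $K'=K$. Otherwise let $d=\lfloor k/\ell\rfloor$, so that $\log(en/d)\ls2\ell$. Put $\beta=h_K(\one_d)/d$ and $K'=K\cap\beta B_\infty^n$.

Every $x\in K$ satisfies $x_1^*+\cdots+x_d^*\ls d\beta$. So fewer than $d$ of its coordinates exceed $\beta$ in absolute value. Moving these towards zero by integer multiples of $\beta$, we write $x=\beta y+x'$ with $x'\in K'$ and $y\in{\mathbb Z}^n\cap dB_1^n$. The number of such $y$ is at most $\binom{2n+d}d\ls(3en/d)^d\ls e^{4k}$. Next, $\gamma_j\ls\sqrt2g_j$ for $j\gr d$, and $\beta\one_d\in K$. Hence \eqref{eq:avg} gives
$$h_{K'}(\gamma)\ls\beta\sum_{j\ls d}\gamma_j+\sqrt2\,h_K(g)\ls2\sqrt2\,\beta d\,g_d+\sqrt2\,h_K(g)\ls5h_K(g).$$
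This proves \eqref{eq:Kprime}.

Fix $a\in S^{k-1}$ and let $\xi=T^*a$. Then $|\xi_j|\ls\sqrt k$, and $\E e^{\xi_j^2/4}\ls\sqrt2$ by Hoeffding's lemma. Put $\Xi=\frac1n\sum_je^{\xi_j^2/4}\gr1$. We have
$$(\xi_j^*)^2\ls4\log(n\Xi/j)\ls4\Xi\log(en/j).$$
So $\xi_j^*\ls2\sqrt\Xi\,\gamma_j$ for all $j$, and $\E h_{K'}(T^*a)\ls Ch_{K'}(\gamma)$. Averaging over $a$, and using \eqref{eq:Kprime} and Urysohn's inequality, we get
$$\E\vrad(TK)\ls e^4\,\E w(TK')\ls Ch_K(g).\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem \ref{th:sym}]
If $k>n/2$ then $g_j\simeq1$ for all $j$, and the claim follows from Theorem \ref{th:main}(ii) and \eqref{eq:vrad-sym}. Let $k\ls n/2$ and let $T$ be as in Lemma \ref{lem:cube}. The density of $T$ is at most $3^{kn}$ times that of $\Gamma$. By \eqref{eq:det} and Markov's inequality,
$${\mathbb P}\big(\det(TT^*)^{1/2k}\ls\varepsilon\sqrt n\big)\ls3^{kn}(C\varepsilon)^{k(n-k)}\ls\tfrac14$$
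for a small absolute constant $\varepsilon$. Combining this with Lemma \ref{lem:cube} and \eqref{eq:TK}, we see that with probability at least $\frac12$ the row space $F$ of $T$ satisfies
$$\vrad(P_FK)\ls Ch_K(g)/\sqrt n.$$
The set of these subspaces therefore has $\nu_{n,k}$-measure at least $\frac123^{-kn}$. It follows that $\varphi_k(K)\ls6Ch_K(g)/\sqrt n$, and \eqref{eq:sym} is proved.

For $K=B_p^n$ the ratio in \eqref{eq:sym} is $n^{-1/q}\|g\|_q$. It is at most $\rho_{n,k}$ because $g_j\ls\rho_{n,k}$, and at most $C\sqrt q$ because $g_j^2\ls\log(en/j)$. Conversely, let $u=\min\{q,\rho_{n,k}^2\}$. Then $ne^{1-u}\gr k$, and $g_j^2\gr u$ for all $j\ls ne^{1-u}$. So the ratio is at least $e^{-u/q}\sqrt u\gr\sqrt u/e$.
\end{proof}

\begin{remark}\rm
Theorem \ref{th:sym} applies to the $L_q$-centroid bodies of the symmetric exponential product measure $\mu$. By \cite{GK}, $h_{Z_q(\mu)}(y)\simeq q\|y\|_\infty+\sqrt q\,\|y\|_2$. Since $\|g\|_2\simeq\sqrt n$, we get
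$$\Phi_k(Z_q(\mu))\simeq1+\rho_{n,k}\sqrt{q/n}\qquad(1\ls q\ls n).$$
It would be interesting to have a formula of the type \eqref{eq:sym} for an arbitrary convex body.
\end{remark}

\section{Random sections and random convex sets}

\begin{proof}[\bf Proof of Theorem \ref{th:sections}]
The polar of $K\cap F$ in $F$ is $P_F(K^\circ)$. We apply the Blaschke--Santal\'o and Bourgain--Milman inequalities in $F$ and in $\R^n$. They show that the left hand side of \eqref{eq:sections} is equivalent to
$$\frac1{\varphi_k(K^\circ)}\simeq\frac{\vrad(K)}{\Phi_k(K^\circ)}.$$
So \eqref{eq:sections} follows from Theorem \ref{th:main}(ii). For $K=Q_n$ the polar is a cross-polytope, and by Theorem \ref{th:main}(i) this quantity is at most $C\sqrt n/\rho_{n,k}$. The deviation estimate follows from Markov's inequality, since $|Q_n\cap F|^{1/k}\simeq\vrad(Q_n\cap F)/\sqrt k$.
\end{proof}

For Theorem \ref{th:small} we use the following comparison theorem of Paouris and Pivovarov (\cite{PP1}; see also \cite[Theorem 1.1]{PP2}).
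\begin{quote}{\sl Let $X_1,\ldots ,X_n$ be independent random vectors in $\R^k$ with densities bounded by $1$. Let $Z_1,\ldots ,Z_n$ be independent and uniformly distributed in the centered Euclidean ball of volume $1$. Then, for every compact convex set $K\subset\R^n$ and every $\alpha\gr0$,
$${\mathbb P}\big(|[X_1\cdots X_n]K|\ls\alpha\big)\ls{\mathbb P}\big(|[Z_1\cdots Z_n]K|\ls\alpha\big).$$}
\end{quote}

\begin{proof}[\bf Proof of Theorem \ref{th:small}]
Put $s=n-k\gr n/2$. We use \eqref{eq:TK} and the independence of $\Gamma\Gamma^*$ and the row space of $\Gamma$. By H\"older's inequality, \eqref{eq:det} and Theorem \ref{th:sym},
$$\E|\Gamma K|^{-s}=\E\det(\Gamma\Gamma^*)^{-s/2}\int|P_FK|^{-s}\,d\nu_{n,k}\ls\Big(\frac{C\sqrt k}{\sqrt n\,\varphi_k(K)}\Big)^{ks}\ls\Big(\frac{C\sqrt k}{h_K(g)}\Big)^{ks}.$$
The ball of volume $1$ in $\R^k$ has radius at most $C\sqrt k$. Hence the density of $[Z_1\cdots Z_n]$ is at most $C^{kn}\ls C^{2ks}$ times that of $\Gamma$. The comparison theorem and Markov's inequality give the first claim. The second is the case $K=B_1^n$.
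\end{proof}

\begin{remark}\label{rem:opt}\rm
Suppose that the $X_j$ are uniformly distributed in $[-1,1]^k$. By Lemma \ref{lem:cube}, $|[X_1\cdots X_n]K|^{1/k}\ls Ch_K(g)/\sqrt k$ with probability at least $\frac12$. So the threshold in Theorem \ref{th:small} cannot be improved. For Gaussian vectors we have $\E|\Gamma K|^{-(n-k+1)}=\infty$, because of the factor $\chi_{n-k+1}$ in $\det(\Gamma\Gamma^*)^{1/2}$. So the theorem fails with any exponent larger than $k(n-k+1)$.
\end{remark}

\footnotesize
\begin{thebibliography}{99}
\bibitem{AGM} S. Artstein-Avidan, A. Giannopoulos and V. D. Milman, {\sl Asymptotic Geometric Analysis, Part I}, Amer. Math. Soc., 2015.
\bibitem{Biz} P. Bizeul, {\sl Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.
\bibitem{BK} P. Bizeul and B. Klartag, {\sl Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.
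\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, {\sl Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.
\bibitem{BM} J. Bourgain and V. D. Milman, {\sl New volume ratio properties for convex symmetric bodies in $\R^n$}, Invent. Math. 88 (1987).
\bibitem{CG} S. Campi and P. Gronchi, {\sl The $L^p$-Busemann--Petty centroid inequality}, Adv. Math. 167 (2002).
\bibitem{CS} G. Chasapis and N. Skarmogiannis, {\sl Affine quermassintegrals of random polytopes}, J. Math. Anal. Appl. 479 (2019).
\bibitem{DP} N. Dafnis and G. Paouris, {\sl Estimates for the affine and dual affine quermassintegrals of convex bodies}, Illinois J. Math. 56 (2012).
\bibitem{El} R. Eldan, {\sl Thin shell implies spectral gap up to polylog via a stochastic localization scheme}, Geom. Funct. Anal. 23 (2013).
\bibitem{EL} R. Eldan and J. Lehec, {\sl Bounding the norm of a log-concave vector via thin-shell estimates}, Lecture Notes in Math. 2116 (2014).
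\bibitem{GHT} A. Giannopoulos, L. Hioni and A. Tsolomitis, {\sl Geometry of random sections of isotropic convex bodies}, arXiv preprint, January 2016.
\bibitem{GK} E. D. Gluskin and S. Kwapie\'n, {\sl Tail and moment estimates for sums of independent random variables with logarithmically concave tails}, Studia Math. 114 (1995).
\bibitem{Gr} E. L. Grinberg, {\sl Isoperimetric inequalities and identities for $k$-dimensional cross-sections of convex bodies}, Math. Ann. 291 (1991).
\bibitem{HLPRY} J. Haddad, D. Langharst, E. Putterman, M. Roysdon and D. Ye, {\sl Affine isoperimetric inequalities for higher-order projection and centroid bodies}, Math. Ann. (2025).
\bibitem{Let} B. Letwin, {\sl The KLS constant is $O(\log^{1/4}n)$}, arXiv:2607.24164.
\bibitem{Lut} E. Lutwak, {\sl Inequalities for Hadwiger's harmonic quermassintegrals}, Math. Ann. 280 (1988).
\bibitem{MY} E. Milman and A. Yehudayoff, {\sl Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. 36 (2023).
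\bibitem{PPa} G. Paouris and R. Pathak, {\sl Optimal mean width and metric entropy estimates for convex bodies}, arXiv:2607.29522.
\bibitem{PP1} G. Paouris and P. Pivovarov, {\sl Small-ball probabilities for the volume of random convex sets}, Discrete Comput. Geom. 49 (2013).
\bibitem{PP2} G. Paouris and P. Pivovarov, {\sl Randomized isoperimetric inequalities}, in Convexity and Concentration, IMA Vol. Math. Appl. 161, Springer, 2017.
\bibitem{PPT} G. Paouris, P. Pivovarov and K. Tatarko, {\sl Empirical forms of the Petty projection inequality}, preprint, 2025.
\bibitem{RS} C. A. Rogers and G. C. Shephard, {\sl Some extremal problems for convex bodies}, Mathematika 5 (1958).
\bibitem{Sch} R. Schneider, {\sl Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge Univ. Press, 2014.
\bibitem{SW} R. Schneider and W. Weil, {\sl Stochastic and Integral Geometry}, Springer, 2008.
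\bibitem{Zh} G. Zhang, {\sl Restricted chord projection and affine inequalities}, Geom. Dedicata 39 (1991).
\end{thebibliography}

\bigskip

\noindent {\bf Keywords:} Affine quermassintegrals, random projections and sections, isotropic position, shadow systems, random polytopes, small ball estimates.

\smallskip

\noindent {\bf 2020 MSC:} Primary 52A23; Secondary 52A40, 52A22, 46B06, 60D05.

\end{document}
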